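\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\uR}{\underline{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp pointwise scalar curvature bounds for $C^0$ metrics]
{Pointwise lower scalar curvature bounds for $C^0$ metrics: the sharp scale and the sharp exceptional sets}
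\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a lower scalar curvature bound for a $C^0$ metric on a closed $n$-manifold is preserved by the regularizing Ricci flow as soon as it holds at each point on balls of radius $c\sqrt t$, where $c>0$ may be arbitrarily small and may depend on the point. It is enough to know the bound almost everywhere, provided that some finite bound holds outside a set of Hausdorff dimension less than $n-2$. This pointwise condition is stable under $o(d^2)$ perturbations of the metric. For $n\geq3$ the results are optimal. No radius $o(\sqrt t)$ suffices, and the torus carries continuous metrics with scalar curvature at least $1$ outside a subtorus of codimension two, or outside a compact set of zero $(n-2)$-dimensional measure. The last metric can be taken in $W^{1,2}$, with distributional scalar curvature at least $1$.
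\end{abstract}
\maketitle

\section{Introduction}

Lower bounds on scalar curvature pass to uniform limits of metrics. This theorem of Gromov \cite{Gro}, which Bamler \cite{Bam} reproved using Ricci flow, suggests that such bounds make sense for metrics that are only continuous. Burkhardt-Guim \cite{BG19} gave a pointwise definition, which we now recall.

Throughout, $M$ is a closed connected manifold of dimension $n\geq2$. A \emph{regularizing Ricci flow} for a $C^0$ metric $g_0$ on $M$ consists of a Ricci flow $(\tilde g_t)_{t\in(0,T]}$ and a continuous surjection $\chi:M\to M$ such that, for some smooth family of diffeomorphisms $\chi_t$, we have $\chi_t\to\chi$ and $(\chi_t)_*\tilde g_t\to g_0$ uniformly as $t\searrow0$. By \cite[Theorem 1.1]{BG19} such a flow exists, and any two satisfy $\tilde g_t'=\alpha^*\tilde g_t$ and $\chi'=\chi\circ\alpha$ for a diffeomorphism $\alpha$. For $0<\beta<1/2$, the scalar curvature of $g_0$ is at least $\kappa$ at $x=\chi(y)$ in the \emph{$\beta$-weak sense} if
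\begin{equation}\label{eq:beta}
\inf_{C>0}\ \liminf_{t\searrow0}\ \inf_{B_{\tilde g_t}(y,Ct^\beta)}R^{\tilde g}(\cdot,t)\geq\kappa .
\end{equation}
The main results of \cite{BG19} are that \eqref{eq:beta} is unaffected by perturbations of $g_0$ of size $O(d(x,\cdot)^{2+\eta})$ when $\beta>1/(2+\eta)$ \cite[Theorem 1.4]{BG19}, and that if \eqref{eq:beta} holds at every point, then $R^{\tilde g}\geq\kappa$ for all positive times \cite[Theorem 1.5]{BG19}. One would like to improve these results in three ways:
\begin{enumerate}
\item \textbf{Order of contact.} Like the classical scalar curvature, the condition at $x$ should be unaffected by every perturbation of size $o(d(x,\cdot)^2)$.
\item \textbf{Radius.} The balls in \eqref{eq:beta} should be as small as possible. Ideally one would test only $R^{\tilde g}(y,t)$.
\item \textbf{Exceptional set.} The condition should be needed at as few points as possible.
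\end{enumerate}
We achieve (1), and for $n\geq3$ we find the thresholds in (2) and (3). The relevant quantity is the following.

\begin{definition}\label{def:main}
The \emph{lower scalar curvature} of $g_0$ at $x=\chi(y)$ is
\[
\uR_{g_0}(x):=\sup_{c>0}\ \liminf_{t\searrow0}\ \inf_{B_{\tilde g_t}(y,c\sqrt t)}R^{\tilde g}(\cdot,t)\ \in[-\infty,\infty].
\]
\end{definition}

This does not depend on $y$ or on the regularizing flow (Lemma \ref{lem:gauge}), and it is the usual scalar curvature if $g_0$ is smooth. Compared with \eqref{eq:beta}, the exponent is now $1/2$ and the infimum over the constant has become a supremum. In particular, \eqref{eq:beta} for any $\beta\leq1/2$ implies $\uR_{g_0}(x)\geq\kappa$.

\begin{theorem}\label{thm:stability}
Let $g'$ and $g''$ be $C^0$ metrics on closed $n$-manifolds, and let $\phi$ be a diffeomorphism from a neighborhood of a point $x'$ onto a neighborhood of $x''=\phi(x')$. If
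\[
\Lambda:=\limsup_{x\to x'}\frac{|g'-\phi^*g''|_{g'}(x)}{d_{g'}(x,x')^2}<\infty,
\]
then $\uR_{g''}(x'')-C(n)\Lambda\leq\uR_{g'}(x')\leq\uR_{g''}(x'')+C(n)\Lambda$. In particular, perturbations of size $o(d^2)$ do not change the lower scalar curvature.
\end{theorem}

Our main theorem says that this weaker condition is still preserved by the flow.

\begin{theorem}\label{thm:main}
Let $g_0$ be a $C^0$ metric on $M$, let $U\subset M$ be open, and let $\kappa\in\R$. Suppose that
\begin{enumerate}
\item[(a)] $\uR_{g_0}\geq\kappa$ almost everywhere in $U$, and
\item[(b)] $\uR_{g_0}>-\infty$ on $U\setminus E$, where $E$ is empty or has Hausdorff dimension less than $n-2$.
\end{enumerate}
Then \eqref{eq:beta} holds at every point of $U$ for every $\beta\in(0,1/2)$. If $U=M$, then every regularizing Ricci flow for $g_0$ satisfies $R^{\tilde g}(\cdot,t)\geq\kappa$ for all $t\in(0,T]$.
\end{theorem}

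The set $E$ need not be closed, and no uniformity is assumed in (a) or (b). Together the two theorems give a criterion that does not mention the flow.

\begin{corollary}\label{cor:taylor}
Let $g_0$ be a $C^0$ metric on $M$ and let $E$ be as above. Suppose that for each $x\notin E$ the coefficients of $g_0$ in a chart agree with affine functions up to $O(d(x,\cdot)^2)$. Suppose also that at almost every point $g_0$ has a second order Taylor expansion whose scalar curvature at that point is at least $\kappa$. Then $g_0$ is a uniform limit of smooth metrics with scalar curvature at least $\kappa$. This applies in particular if $E$ is closed and $g_0$ is $C^2$ with $R\geq\kappa$ on $M\setminus E$.
\end{corollary}

The next two theorems show that Theorem \ref{thm:main} is sharp. Recall that the torus $\T^n$ has no smooth metric of positive scalar curvature \cite{SY,GL}. The conclusion of Theorem \ref{thm:main} therefore fails for each of the metrics below.

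\begin{theorem}\label{thm:radius}
Let $n\geq3$, and let $\rho$ be a positive function with $\rho(t)=o(\sqrt t)$ as $t\searrow0$. There are a $C^0$ metric on $\T^n$ and a number $\kappa>0$ such that the regularizing Ricci flow satisfies
\[
\liminf_{t\searrow0}\ \inf_{B_{\tilde g_t}(y,\rho(t))}R^{\tilde g}(\cdot,t)\geq\kappa\qquad\text{for every }y\in\T^n .
\]
\end{theorem}

Thus, for $n\geq3$, the bound \eqref{eq:beta} is preserved exactly when $\beta\leq1/2$, and the ideal statement in item (2) is false.

\begin{theorem}\label{thm:singular}
Let $n\geq3$. In each of the following cases there is a $C^0$ metric $g$ on $\T^n$ that is smooth and has $R\geq1$ outside a compact set $S$.
\begin{enumerate}
\item[(a)] Given any nondecreasing gauge function $\varphi$ with $\varphi(r)=o(r^s)$ for all $s<n-2$, we may arrange that $\mathcal H^\varphi(S)=0$ and $\vol\{d(\cdot,S)<r\}=o(r^2)$. We may arrange at the same time that $g\in W^{1,2}$, and that the scalar curvature of $g$ is at least $1$ on all of $\T^n$ in the distributional sense of \cite{LL}.
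\item[(b)] We may take $S$ to be the subtorus $\{0\}\times\T^{n-2}$.
\end{enumerate}
\end{theorem}

So hypothesis (b) of Theorem \ref{thm:main} cannot be relaxed to $\mathcal H^{n-2}(E)=0$, nor even to $\mathcal H^\varphi(E)=0$ for a gauge such as $r^{n-2}|\log r|^{100}$.

We now compare these results with earlier work. As far as we know, later uses of \eqref{eq:beta} all keep the restriction $\beta<1/2$; see for instance \cite{BG24,BG26}. Lee and Tam \cite[\S4]{LT} proved that the flow preserves the lower bound for continuous metrics that are smooth outside a compact set of \emph{Minkowski} codimension greater than two. Burkhardt-Guim \cite{BG24} treated $L^\infty$ metrics close to the Euclidean metric under the same kind of assumption, and also allowed \eqref{eq:beta}, for small $\beta$, in place of smoothness. She asked whether Hausdorff dimension suffices, and whether smoothing can fail when the $(n-2)$-dimensional Minkowski content is finite or zero. Corollary \ref{cor:taylor} and Theorem \ref{thm:singular} answer the versions of these questions for continuous metrics on closed manifolds. They also give the dimensional threshold in a question of Jiang, Sheng and Zhang \cite[\S6]{JSZ}.

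In codimension two, the standard counterexamples have cone angle greater than $2\pi$ (see \cite{LM}) and are not continuous. Theorem \ref{thm:singular}(b) shows that continuity does not help. For distributional bounds, Litzinger and Simon \cite{LS} proved preservation for almost continuous metrics in $W^{1,p}$ with $p>2$; see also \cite{LLS}. They left open the case of continuous $W^{1,2}$ metrics, which Theorem \ref{thm:singular}(a) settles in the negative. We do not address the question from \cite{BG19} of whether Gromov's definition by cubes implies the Ricci flow definition.

The proof of \cite[Theorem 1.5]{BG19} follows a point of small scalar curvature backwards in time, making errors of size $t^{-1}\exp(-t^{2\beta-1}/C)$. These are summable only for $\beta<1/2$. We instead combine the Baire category theorem with a Phragm\'en--Lindel\"of principle. Category arguments of this kind are classical in uniqueness theory. The closest model is Shapiro's theorem \cite{Sha} for solutions of the one-dimensional heat equation of size $o(1/t)$. There limits along vertical lines suffice, whereas Theorem \ref{thm:radius} comes from a nonlinear term of the Ricci flow. We also use an $L^2$ estimate of Deruelle, Schulze and Simon \cite{DSS} and an $L^1$ estimate of Lee and Tam \cite{LT}. The examples in Theorem \ref{thm:singular} exploit the negative interaction energy of Brill and Lindquist \cite{BL}. Part (b) alternates a twist in the manner of Nash \cite{Nash} with a shortening of the singular curve, which is reminiscent of the drawstrings of \cite{LNN,KX}.

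The paper is arranged as follows. In \S\ref{sec:prelim} we express Definition \ref{def:main} through the Ricci-DeTurck flow and collect some conformal tools. In \S\ref{sec:stability} we prove Theorem \ref{thm:stability}. In \S\ref{sec:preservation} we prove Theorem \ref{thm:main} and Corollary \ref{cor:taylor}. Theorems \ref{thm:radius} and \ref{thm:singular} are proved in \S\ref{sec:radius} and \S\ref{sec:singular}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ricci-DeTurck flow from continuous data}
Fix a smooth background metric $\bar g$. Distances, balls, norms and the connection $\nabla$ refer to $\bar g$ unless we say otherwise. The Ricci-DeTurck flow is the equation
\begin{equation}\label{eq:RDT}
\partial_tg=-2\Ric(g)+\mathcal L_Wg,\qquad W^k=g^{ij}(\Gamma^k_{ij}-\bar\Gamma^k_{ij}).
\end{equation}

\begin{theorem}[{Simon \cite[Theorem 5.2]{Sim}}]\label{thm:simon}
There is $\eps_n>0$ such that the following holds. If $g_0$ is a $C^0$ metric with $(1-\eps_n)\bar g\leq g_0\leq(1+\eps_n)\bar g$, then \eqref{eq:RDT} has a smooth solution $g(t)$, $t\in(0,T]$, such that $g(t)\to g_0$ uniformly as $t\searrow0$, and
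\[
\tfrac12\bar g\leq g(t)\leq2\bar g,\qquad|\nabla^kg(t)|\leq C_kt^{-k/2}\quad(k\geq1).
\]
It is obtained as a subsequential limit of the flows starting from smooth metrics that converge uniformly to $g_0$.
\end{theorem}

Since $g$ is uniformly continuous on $M\times[0,T]$, the oscillation of $g(t)$ on balls of radius $\sqrt t$ tends to zero. Interpolating with the derivative bounds gives
\begin{equation}\label{eq:littleo}
\sup_M|\nabla^kg(t)|=o(t^{-k/2})\qquad(k\geq1).
\end{equation}
Hence $|W|=o(t^{-1/2})$, and the scalar curvature $R$ of $g(t)$ satisfies $|R|=o(1/t)$, uniformly on $M$. The usual evolution equation for $R$ takes the form
\begin{equation}\label{eq:P}
PR=2|\Ric|_g^2\geq0,\qquad\text{where}\quad P:=\partial_t-\Delta_{g(t)}-W\cdot\nabla=\partial_t-g^{ij}\nabla_i\nabla_j .
\end{equation}

Define diffeomorphisms by $\partial_t\chi_t=-W\circ\chi_t$ and $\chi_T=\operatorname{id}$. They converge uniformly to a continuous surjection $\chi$, and
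\begin{equation}\label{eq:drift}
\sup_{y\in M}d(\chi_t(y),\chi(y))=o(\sqrt t).
\end{equation}
Then $\tilde g_t=\chi_t^*g(t)$ and $\chi$ form a regularizing Ricci flow. By the uniqueness statement recalled in the introduction, it is the only one we need to consider.

\begin{lemma}\label{lem:gauge}
For any $\bar g$ and $g(t)$ as in Theorem \ref{thm:simon}, and any choices in Definition \ref{def:main},
\[
\uR_{g_0}(x)=\sup_{c>0}\ \liminf_{t\searrow0}\ \inf_{B(x,c\sqrt t)}R(\cdot,t).
\]
\end{lemma}
\begin{proof}
If $\chi(y)=x$, then \eqref{eq:drift} and $\frac12\bar g\leq g(t)\leq2\bar g$ give, for each $c>0$ and small $t$,
\[
B(x,c\sqrt t/2)\subset\chi_t\big(B_{\tilde g_t}(y,c\sqrt t)\big)\subset B(x,2c\sqrt t).\qedhere
\]
\end{proof}

\subsection{Conformal preliminaries}
This subsection is used only in \S\ref{sec:singular}. For $n\geq3$ we have
\begin{equation}\label{eq:conformal}
R(u^{4/(n-2)}g)=u^{-\frac{n+2}{n-2}}\big(R(g)u-c_n\Delta_gu\big),\qquad c_n=\tfrac{4(n-1)}{n-2}.
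\end{equation}
Thus a positive superharmonic conformal factor turns a flat metric into one with $R\geq0$. We join such factors by taking minima, as in \cite{Loh}.

\begin{lemma}\label{lem:patch}
Let $u_1,u_2$ be smooth superharmonic functions on a compact domain whose boundary is a disjoint union of closed sets $\partial_1$ and $\partial_2$. Suppose $u_1<u_2$ on $\partial_1$ and $u_2<u_1$ on $\partial_2$. Then there is a smooth superharmonic function that equals $u_i$ near $\partial_i$ and is uniformly as close as we like to $\min\{u_1,u_2\}$.
\end{lemma}
\begin{proof}
Take $\frac12(u_1+u_2-b(u_1-u_2))$, where $b$ is smooth and convex and $b(s)=|s|$ outside a small neighborhood of $0$.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $n\geq3$, and let $g$ be a $C^0$ metric on $M$ that is smooth with $R\geq0$ outside a closed set $S$, with $R>0$ somewhere. Then there is a positive $u\in C^0\cap W^{1,2}(M)$, smooth outside $S$, with $R(u^{4/(n-2)}g)\geq1$ outside $S$.
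\end{lemma}
\begin{proof}
Choose a smooth $b\geq0$ with mean value $1$ and compact support in $\{R>0\}\setminus S$. A weak solution $w\in W^{1,2}$ of $-\Delta_gw=1-b$ is continuous by the De Giorgi--Nash theorem, and it is smooth outside $S$. For small $\eps>0$ the function $u=1+\eps w$ is positive and satisfies $R(g)u-c_n\Delta_gu\geq c_n\eps$. Now multiply $u$ by a small constant.
\end{proof}

\section{Stability under perturbations of second order}\label{sec:stability}

In this section we prove Theorem \ref{thm:stability}. In coordinates in which $\bar g$ is the Euclidean metric $\delta$, equation \eqref{eq:RDT} reads
\begin{equation}\label{eq:div}
\partial_tg_{ij}=\partial_a(g^{ab}\partial_bg_{ij})+Q_{ij}(g,\partial g),
\end{equation}
where $Q$ is a quadratic form in $\partial g$ whose coefficients depend smoothly on $g$. The main estimate is local.

\begin{proposition}\label{prop:stability}
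Let $g',g''$ solve \eqref{eq:div} for small $t>0$ in a neighborhood of $0\in\R^n$. Suppose that both are continuous up to $t=0$, equal $\delta$ at $(0,0)$, and satisfy \eqref{eq:littleo}. If $\Lambda>0$ and $|g'-g''|(x,0)\leq\Lambda|x|^2$ near $0$, then for all small $\tau$,
\[
\sup_{B(0,\sqrt\tau)}|R^{g'}-R^{g''}|(\cdot,\tau)\leq C(n)\Lambda .
\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $n$. Put
\[
h=g'-g'',\qquad q=|g'-\delta|^2+|g''-\delta|^2,\qquad G=|\partial g'|+|\partial g''| .
\]
Let $L=L(n)$ be a large constant. Choose $r$ so that $|g'-\delta|,|g''-\delta|\leq1/L$ on $B(0,r)\times[0,r^2]$ and $|h(x,0)|\leq\Lambda|x|^2$ on $B(0,r)$. Then $Lq\leq1$ and $L|\partial q|\leq2G$, and \eqref{eq:div} gives
\begin{align*}
\partial_th&=\partial_a(g'^{ab}\partial_bh+F^a)+F_0,&&|F|\leq CG|h|,\quad|F_0|\leq C(G|\partial h|+G^2|h|),\\
\partial_tq&\leq\partial_aY^a-\tfrac12G^2,&&L|Y|\leq CG .
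\end{align*}
Let $\zeta$ be a cutoff function supported in $B(0,r)$ and equal to $1$ on $B(0,r/2)$, and let $\psi=\zeta e^{-|x|/\sqrt\tau}$. Using the multiplier $1+Lq$ from \cite{DSS}, set
\[
\mathcal E(t)=\int|h|^2(1+Lq)\psi^2\,dx .
\]
Integration by parts and Young's inequality give
\begin{align*}
\mathcal E'&\leq\int-|\partial h|^2\psi^2-\tfrac L2G^2|h|^2\psi^2+C\big(|\partial h|\psi+G|h|\psi\big)\big(G|h|\psi+|h||\partial\psi|\big)\\
&\leq\int\big(C-\tfrac L2\big)G^2|h|^2\psi^2+C|h|^2|\partial\psi|^2 .
\end{align*}
The constants do not depend on $L$, so we may fix $L$ to make the first term nonpositive. Then $\mathcal E'\leq C\tau^{-1}\mathcal E+C_re^{-r/\sqrt\tau}$, where $C_r$ depends on $n$ and $r$. Since $\mathcal E(0)\leq C\Lambda^2\tau^{2+n/2}$, for small $\tau$ we obtain
\[
\sup_{t\leq\tau}\int_{B(0,2\sqrt\tau)}|h(\cdot,t)|^2\,dx\leq C\Lambda^2\tau^{2+n/2}.
\]

Now rescale $B(0,2\sqrt\tau)\times[\tau/2,\tau]$ parabolically to unit size. The tensor $h$ solves a linear parabolic system there. By \eqref{eq:littleo}, its coefficients converge smoothly to those of the heat equation as $\tau\to0$. Interior estimates give $\tau^{k/2}|\partial^kh|\leq C\Lambda\tau$ on $B(0,\sqrt\tau)\times\{\tau\}$ for $k\leq2$. Finally, by \eqref{eq:littleo} again,
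\[
|R^{g'}-R^{g''}|\leq C\big(|\partial^2h|+\tau^{-1/2}|\partial h|+\tau^{-1}|h|\big)\leq C\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Identify the two neighborhoods by $\phi$, and choose coordinates centered at $x'$ in which $g'(x')=\delta$. Then $g''(x')=\delta$ as well. Using a partition of unity, choose background metrics on the two manifolds that satisfy the hypothesis of Theorem \ref{thm:simon} and equal $\delta$ near $x'$. Apply Proposition \ref{prop:stability} with any constant larger than $\Lambda$, and then Lemma \ref{lem:gauge}.
\end{proof}

\section{Behavior of the lower scalar curvature under the Ricci flow}\label{sec:preservation}

In this section we prove Theorem \ref{thm:main} and Corollary \ref{cor:taylor}. Fix a flow $g(t)$ as in Theorem \ref{thm:simon}, and let $P$ be as in \eqref{eq:P}. We reduce $T$ when convenient.

By a \emph{subsolution} we mean a continuous function $v\geq0$ on $M\times(0,T]$ that is $C^2$ and satisfies $Pv\leq0$ on $\{v>0\}$. Such a function is a viscosity subsolution on all of $M\times(0,T)$, and $\max_Mv(\cdot,t)$ is nonincreasing. The key step is the following Phragm\'en--Lindel\"of principle, in which nothing is assumed about the size of $Z$.

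\begin{proposition}\label{prop:PL}
Let $v$ be a subsolution with $\max_Mv(\cdot,t)=o(1/t)$. Let $Z\subset M$ be closed and let $c>0$. Suppose that
\begin{enumerate}
\item $v(\cdot,t)\to0$ locally uniformly on $M\setminus Z$ as $t\searrow0$, and
\item for all small $t$, we have $v(x,t)=0$ whenever $d(x,Z)<c\sqrt t$.
\end{enumerate}
Then $v\equiv0$.
\end{proposition}

We first construct barriers. Fix $r_0\in(0,1)$ so small that, for every $x_0$, the function $d(x_0,\cdot)^2$ is smooth on $B(x_0,4r_0)$ with Hessian bounded by $C(n)$. For $A>0$ and $r\leq r_0$, put
\[
\varrho^\pm=r^2\Big[\pm\Big(\frac{d(x_0,\cdot)^2}{r^2}-1\Big)\Big]_+^3,\qquad\Psi^\pm_{x_0,r}=\frac{KAt}{(\varrho^\pm+t)^2}.
\]
We consider $\Psi^-$ on all of $M$, and $\Psi^+$ on $B(x_0,3r)$. Both are $C^2$ for $t>0$.

\begin{lemma}\label{lem:barrier}
There is $K=K(n)\geq1$ such that the following hold.
\begin{enumerate}
\item[(a)] $P\Psi^\pm\geq0$ wherever $\Psi^\pm<A/t$.
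\item[(b)] If $v\leq A/t$ is a subsolution, then $(v-\Psi^-)_+$ is a subsolution that vanishes outside $B(x_0,r)$. If moreover $v(\cdot,t)\to0$ uniformly on $B(x_0,r)$, then $v\leq\Psi^-$, and so $v(x_0,t)\leq KAt/r^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $\varrho=\varrho^\pm$ satisfy $|\nabla\varrho|^2\leq C\varrho$ and $|\nabla^2\varrho|\leq C$. Hence, for some $C_1=C_1(n)\geq1$,
\[
P\frac t{(\varrho+t)^2}\geq\frac1{(\varrho+t)^2}\Big(1-\frac{C_1t}{\varrho+t}\Big).
\]
Take $K=C_1^2$. Then $\Psi^\pm<A/t$ means that $\varrho+t>C_1t$, which proves (a). For (b), note that $\Psi^-<A/t$ wherever $v>\Psi^-$, and that $\Psi^-\geq A/t$ outside $B(x_0,r)$. The last assertion follows from the maximum principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PL}]
Suppose $v\not\equiv0$. By the maximum principle $Z\neq\varnothing$, and $m(t):=t\max_Mv(\cdot,t)$ is positive for small $t$. Since $m(t)\to0$, there are times $t_k\to0$ with
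\[
m_k:=m(t_k)=\max_{(0,t_k]}m .
\]
Choose $x_k$ with $v(x_k,t_k)=m_k/t_k$. By the maximum principle, $v\leq2m_k/t$ for $t\leq2t_k$. So hypothesis (1) and Lemma \ref{lem:barrier}(b) give
\begin{equation}\label{eq:decay}
v(x,t)\leq\frac{2Km_kt}{\min\{d(x,Z)/2,\,r_0\}^4}\qquad\text{for }x\notin Z,\ t\leq2t_k .
\end{equation}
In particular, $d(x_k,Z)\leq C\sqrt{t_k}$ for large $k$.

Identify $T_{x_k}M$ with $\R^n$ by a $g_0$-orthonormal frame, let $\Phi_k(y)=\exp_{x_k}(\sqrt{t_k}\,y)$, and put
\[
v_k(y,s)=\frac{t_k}{m_k}\,v(\Phi_k(y),t_ks).
\]
Because $g$ is continuous up to $t=0$, the coefficients of the rescaled operators converge locally uniformly to those of $\partial_s-\Delta$. Along a subsequence, $t_k^{-1/2}d(\Phi_k(\cdot),Z)$ converges locally uniformly to a $2$-Lipschitz function $D\geq0$. Let
\[
w(y,s)=\limsup_{k\to\infty,\ (y',s')\to(y,s)}v_k(y',s').
\]
By the stability of viscosity subsolutions \cite[\S6]{CIL}, $w$ is an upper semicontinuous subsolution of the heat equation on $\R^n\times(0,2)$. By \eqref{eq:decay} and hypothesis (2),
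\[
w(0,1)\geq1,\qquad0\leq w\leq Cs/D^4\ \text{ where }D>0,\qquad w=0\ \text{ where }D<c\sqrt s .
\]
It follows that $J(y):=\int_0^2w(y,s)\,ds$ is bounded. Indeed, $J(y)=0$ if $D(y)=0$, and otherwise
\[
J(y)\leq\int_0^{D(y)^2/c^2}\frac{Cs}{D(y)^4}\,ds\leq\frac C{c^4}.
\]

Suppose $0<\rho\leq D(y)/4$. Then $w$ tends to $0$ uniformly on $\overline B(y,\rho)$ as $s\searrow0$. Comparing $w$ with solutions of the heat equation in the cylinder over this ball gives
\begin{equation}\label{eq:mean}
w(y,s)\leq\int_0^s\rho^{-2}\,\mathsf k(\sigma/\rho^2)\int_{\partial B(y,\rho)}w(z,s-\sigma)\,d\omega(z)\,d\sigma .
\end{equation}
Here $\omega$ is normalized surface measure, and $\mathsf k$ is the density of the exit time from the unit ball for Brownian motion with generator $\Delta$ started at the center. It is a probability density on $(0,\infty)$ with unbounded support.

Given $y$ with $D(y)>0$, take $s^*=\min\{2,D(y)^2/c^2\}$ and $\rho=c\sqrt{s^*}/4$. Since $w(y,s)=0$ for $s>s^*$, integrating \eqref{eq:mean} over $(0,s^*)$ yields
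\[
J(y)\leq\Big(\int_0^{16/c^2}\mathsf k(\sigma)\,d\sigma\Big)\sup J .
\]
The factor in parentheses is less than $1$, so $J\equiv0$. Thus $w(z,\cdot)=0$ almost everywhere, for every $z$. As $D(0)\geq c$, we may apply \eqref{eq:mean} at $(0,1)$, and we get $w(0,1)=0$. This is a contradiction.
\end{proof}

The next lemma provides a small supersolution that hides the exceptional set.

\begin{lemma}\label{lem:V}
Let $n\geq3$ and $A>0$, and let $E\subset M$ have Hausdorff dimension less than $n-2$. After reducing $T$, for every $\eps>0$ there is a $C^2$ function $V\geq0$ on $M\times(0,T]$ such that
\begin{enumerate}
\item[(a)] $PV\geq0$ wherever $V<A/t$;
\item[(b)] every point of $E$ has a neighborhood on which $V\geq A/t$ for all small $t$;
\item[(c)] $\int_{\{V(\cdot,t)<A/t\}}V(\cdot,t)\,d\mu_{\bar g}\leq Ct^{-3/4}$ for some constant $C$;
\item[(d)] $V\leq\eps$ for $t\geq\eps$.
\end{enumerate}
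\end{lemma}

\begin{proof}
Choose $s\in(0,n-2)$ with $\mathcal H^s(E)=0$, and put $p=1+s/2<n/2$. Choose $\gamma>0$ so small that
\[
2\nu:=\frac{n(1-\gamma)}{2(1+2\gamma)}-p>0,\qquad\text{and put}\quad a=\frac1{4(1+2\gamma)}.
\]
Since $g$ is continuous up to $t=0$, after reducing $T$ there is a smooth metric $\hat g$ with $(1-\gamma)\hat g^{-1}\leq g(t)^{-1}\leq(1+\gamma)\hat g^{-1}$ for $t\leq T$.

Given $x_0\in M$, let $f=b(d_{\hat g}(x_0,\cdot)^2)$. Here $b$ is a fixed smooth, concave, nondecreasing function that is the identity near $0$ and is constant beyond $\operatorname{inj}(\hat g)^2/4$. Then $f$ is smooth and comparable to $d(x_0,\cdot)^2$, and uniformly in $x_0$,
\[
|\nabla f|^2_{g}\leq4(1+\gamma)f,\qquad g^{ij}\nabla_i\nabla_jf\geq2n(1-\gamma)-C\sqrt f .
\]
For $r\leq\min\{r_0,\sqrt T\}$, let $\tau=t+r^2$ and $H=r^s\tau^{-p}e^{-af/\tau}$. We compute
\begin{align*}
\frac{\tau\,PH}H&=-p+a\,g^{ij}\nabla_i\nabla_jf+\frac a\tau\big(f-a|\nabla f|_g^2\big)\\
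&\geq2\nu-C\sqrt f+\frac{a\gamma}{1+2\gamma}\,\frac f\tau\ \geq\ 2\nu-C\tau .
\end{align*}
After reducing $T$ once more, $PH\geq\nu H/\tau$. On $B(x_0,3r)\times(0,r^2]$ we therefore have $H\geq c_1r^{-2}$ and $PH\geq c_1r^{-4}$, with $c_1>0$ independent of $x_0$ and $r$.

Let $\zeta$ be a cutoff function, with the natural parabolic derivative bounds, that equals $1$ on $B(x_0,2r)\times[0,r^2/2]$ and is supported in $B(x_0,3r)\times[0,r^2)$. Where $\zeta$ is not locally constant, or more generally outside the first of these cylinders, we have $\varrho^++t\geq r^2/2$, and so $|P(\zeta\Psi^+)|\leq CAr^{-4}$. Put
\[
V_{x_0,r}=C_2H+\zeta\Psi^+_{x_0,r},
\]
where $C_2$ is large and independent of $x_0$ and $r$. By Lemma \ref{lem:barrier}(a), $PV_{x_0,r}\geq0$ wherever $V_{x_0,r}<A/t$. Moreover, $V_{x_0,r}\geq A/t$ on $B(x_0,r)\times(0,r^2]$: the second summand gives this for $t\leq r^2/2$, and the first gives it for $t\geq r^2/2$.

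Next, $\int_MH\leq Cr^s$ because $p<n/2$. Also $\Psi^+\leq KAt^{-3/4}(\varrho^+)^{-1/4}$, and the integral of $(\varrho^+)^{-1/4}$ over $B(x_0,3r)\setminus B(x_0,r)$ is at most $Cr^{n-1/2}$. Hence
\[
\int_{\{V_{x_0,r}(\cdot,t)<A/t\}}V_{x_0,r}(\cdot,t)\,d\mu_{\bar g}\leq Cr^st^{-3/4}.
\]

Finally, cover $E$ by balls $B(x_i,r_i)$ with $r_i\leq\min\{r_0,\sqrt T,\sqrt\eps\}$ and $C_2\sum r_i^s\leq\eps^{1+p}$, and let $V=\sum_iV_{x_i,r_i}$. For each $t_0>0$, only finitely many of the cutoff terms are nonzero for $t\geq t_0$, and the Gaussian terms converge in $C^2(M\times[t_0,T])$. So $V$ is $C^2$. Where $V<A/t$, every summand is less than $A/t$. Properties (a)--(d) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $A$ with $\kappa-R\leq A/t$. Fix $\eps>0$ and let $V$ be given by Lemma \ref{lem:V}; if $E$ is empty, take $V=0$. Put
\[
v=(\kappa-R-V)_+ .
\]
On $\{v>0\}$ we have $V<A/t$. So $v$ is a subsolution by \eqref{eq:P}, and it satisfies $v\leq A/t$ and $\max_Mv(\cdot,t)=o(1/t)$. By Lemma \ref{lem:gauge}, hypothesis (a) implies that $v(x,t)\to0$ for almost every $x\in U$. Hypothesis (b) and Lemma \ref{lem:V}(b) imply that $U$ is the union of the relatively closed sets
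\[
F_j=\{x\in U:\ v(y,t)\leq j\text{ whenever }t\leq1/j\text{ and }d(x,y)<\sqrt t/j\},\qquad j\in\mathbb N .
\]
Let $Z$ be the set of points of $U$ that have no neighborhood on which $v(\cdot,t)\to0$ uniformly. It is closed in $U$.

\medskip\noindent\textbf{Claim.} $Z$ is empty.

\begin{proof}[Proof of Claim]
If not, the Baire category theorem gives $x_0\in Z$, $r\leq r_0$ and $j$ such that $\overline B(x_0,r)\subset U$ and $Z':=Z\cap\overline B(x_0,r)\subset F_j$. By Lemma \ref{lem:barrier}(b), the function $(v-j-\Psi^-_{x_0,r})_+$ is a subsolution that vanishes outside $B(x_0,r)$. It satisfies the hypotheses of Proposition \ref{prop:PL} with the closed set $Z'$ and $c=1/j$, so it is identically zero. In particular, $v$ is bounded on $B(x_0,r/2)\times(0,T]$.

Consequently $w=(v-\Psi^-_{x_0,r/2})_+$ is a bounded subsolution, and it tends to $0$ almost everywhere. So $I(t):=\int_Mw\,d\mu_{g(t)}$ tends to $0$ as $t\searrow0$. As in \cite{LT}, we use the inequality
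\begin{equation}\label{eq:L1}
I(t_2)-I(t_1)\leq-\int_{t_1}^{t_2}\!\!\int_MR\,w\,d\mu_{g(t)}\,dt\qquad(0<t_1<t_2).
\end{equation}
To prove it, replace $w$ by $b(w)$, where $b$ is smooth, convex, nondecreasing and zero near $0$. Integrate $Pb(w)\leq0$, using $\partial_td\mu_g=(-R+\operatorname{div}_gW)\,d\mu_g$, and let $b$ tend to the identity.

On $\{w>0\}$ we have $-R=v+V-\kappa\leq C+V$ and $V<A/t$. Thus \eqref{eq:L1} and Lemma \ref{lem:V}(c) give $I(t)\leq Ct^{1/4}$. On the other hand, $-R\leq1/(8t)$ for small $t$. So \eqref{eq:L1} and Gr\"onwall's inequality give, for small $t_2$,
\[
I(t_2)\leq(t_2/t_1)^{1/8}I(t_1)\leq Ct_2^{1/8}t_1^{1/8}.
\]
Letting $t_1\searrow0$, we find that $v\leq\Psi^-_{x_0,r/2}$ for small $t$. The right side tends to $0$ uniformly on $B(x_0,r/4)$, which contradicts $x_0\in Z$.
\end{proof}

Suppose now that $r\leq r_0$ and $\overline B(x,r)\subset U$. By the claim and Lemma \ref{lem:barrier}(b), we have $\kappa-R(x,t)\leq V(x,t)+KAt/r^4$. Letting $\eps\searrow0$ and using Lemma \ref{lem:V}(d), we obtain
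\[
R(x,t)\geq\kappa-KAt/r^4\qquad\text{for all }t\in(0,T].
\]
Together with \eqref{eq:drift}, this gives \eqref{eq:beta} at every point of $U$. If $U=M$, it gives $\liminf_{t\searrow0}\min_MR(\cdot,t)\geq\kappa$. The minimum of the scalar curvature is nondecreasing under Ricci flow, so $R^{\tilde g}\geq\kappa$ for as long as the flow exists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:taylor}]
Apply Theorem \ref{thm:stability} to $g_0$ and a smooth metric that coincides near $x$ with the affine approximation of $g_0$ at $x$. This shows that $\uR_{g_0}(x)$ is finite for $x\notin E$. Using the quadratic Taylor polynomial instead shows that $\uR_{g_0}\geq\kappa$ almost everywhere. By Theorem \ref{thm:main}, the metrics $(\chi_t)_*\tilde g_t$ give the approximation.
\end{proof}

\section{Failure of preservation on balls of radius $o(\sqrt t)$}\label{sec:radius}

In this section we prove Theorem \ref{thm:radius}. The metric is a warped product that looks, at every small scale, as if the warping function had a small jump across a hypersurface. The linearized flow then has positive scalar curvature on one side and negative scalar curvature on the other. We show that the nonlinear terms carry the points of the hypersurface into the positive side.

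\subsection{The initial metric}
Let $m=n-1\geq2$ and write $\T^n=\R/\Z\times\T^m$. Consider
\[
\eta(r)=\sum_{j\geq1}2^{-j}r^{\alpha_j},\qquad0<\alpha_j\leq\tfrac12 .
\]
By choosing the $\alpha_j$ small enough, we can make $\eta$ dominate near $0$ any given function that tends to $0$. Indeed, if that function is at most $2^{-j-1}$ on $(0,r_j]$, where $r_j\searrow0$, it suffices that $r_{j+1}^{\alpha_j}\geq1/2$. We arrange that, for small $r$,
\begin{equation}\label{eq:eta}
\eta(r)^4\geq1/|\log r|\qquad\text{and}\qquad\eta(r)^2\geq\rho(r^2)/r .
\end{equation}
The function $\eta$ is continuous on $[0,1]$ and smooth on $(0,1]$, with $\eta(0)=0$, $\eta(1)=1$ and $\sup\eta''<0$. Also $r\eta'(r)\leq1/|\log r|$, because $\alpha r^\alpha\leq1/|\log r|$ for every $\alpha>0$.

For a small constant $\lambda>0$, put $f(x)=1+\lambda(\eta(x)-x)$ and $\phi_0=\frac2n\log f$ on $[0,1]$. Extend $\phi_0$ periodically, and let
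\[
g_0=dx^2+e^{2\phi_0(x)}g_{\T^m}.
\]
This metric is continuous. Where $x\notin\Z$ it is smooth, with $R=-\frac{4m}nf''/f\geq\kappa$ for some $\kappa>0$.

For small $r$ write $\eps=\eps(r):=\phi_0(r)$, which is comparable to $\eta(r)$. The function $\phi_0$ is nonnegative, concave on $[0,1]$, and increasing near $0$. By \eqref{eq:eta},
\begin{equation}\label{eq:slow}
0\leq r\phi_0'(r)\leq C/|\log r|\leq C\eps^4\qquad\text{and}\qquad r\leq C\eps^4 .
\end{equation}
We deduce that, for all $x\in\R$,
\begin{equation}\label{eq:jump}
\eps\mathbf 1_{\{x\geq\eps^2\}}-C\eps^3(1+x^2)\ \leq\ \phi_0(rx)\ \leq\ \eps\mathbf 1_{\{x>0\}}+C\eps^4|x| .
\end{equation}
The upper bound follows from monotonicity for $0\leq x\leq1$, from concavity for $1\leq x\leq1/r$, and from $\phi_0(rx)\leq Cr|x|$ for the remaining $x$. For the lower bound, integrating \eqref{eq:slow} gives $\phi_0(r)-\phi_0(\eps^2r)\leq C\eps^4|\log\eps|\leq C\eps^3$. Monotonicity extends this estimate until $rx$ reaches the maximum point of $\phi_0$. Beyond that point the left side of \eqref{eq:jump} is negative.

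\subsection{The flow near the singular hypersurface}
Take the flat background metric and apply Theorem \ref{thm:simon}, with approximating metrics of the same form as $g_0$. By symmetry, $g(t)=e^{2a}dx^2+e^{2\phi}g_{\T^m}$, where $a$ and $\phi$ depend on $(x,t)$ and $a(\cdot,0)=0$. On such functions $P=\partial_t-e^{-2a}\partial_x^2$. A direct computation gives
\begin{gather}
P\phi=0,\qquad Pa=e^{-2a}(m\phi_x^2-a_x^2),\qquad W=e^{-2a}(a_x-m\phi_x)\,\partial_x,\label{eq:system}\\
R=-e^{-2a}\big(2m\phi_{xx}-2ma_x\phi_x+m(m+1)\phi_x^2\big).\label{eq:warpedR}
\end{gather}

\begin{lemma}\label{lem:asymptotics}
Let $p(t)=\eps(\sqrt t)/\sqrt{4\pi t}$. As $t\searrow0$, uniformly for $|x|\leq\sqrt t$,
\[
\phi_x=pe^{-x^2/4t}+o(p),\qquad\phi_{xx}=-\frac x{2t}\,pe^{-x^2/4t}+o(p^2),\qquad a_x=o(p),\qquad a=o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:system}, we have $P(e^{-a})\leq0$ and $P(a+\frac m2\phi^2)\leq0$. The first inequality gives $a\geq0$, so that $\frac12\leq e^{-2a}\leq1$.

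Lift the solution to $x\in\R$, and rescale parabolically so that the time $r^2$ becomes $1$. The equations are unchanged, and the initial value of $\phi$ is now $\phi_0(rx)$. We work on $\R\times(0,1]$. The function $b=1+x^2+2t$ satisfies $Pb\geq0$. By \eqref{eq:jump} and the maximum principle,
\[
0\leq a\leq a+\tfrac m2\phi^2\leq C\eps^2b .
\]
Let
\[
\Theta(x,t)=\int_{-\infty}^x(4\pi t)^{-1/2}e^{-z^2/4t}\,dz,\qquad F(x,t)=e^{-x^2/8t}.
\]
Then
\[
|P\Theta|=(1-e^{-2a})|\Theta_{xx}|\leq C\eps^2\frac Ft,\qquad PF=\Big(\frac{e^{-2a}}{4t}+\frac{(2-e^{-2a})x^2}{16t^2}\Big)F\geq\frac F{8t}.
\]
The same estimates hold for the translates $\Theta^*$ and $F^*$ obtained by replacing $x$ with $x-\eps^2$. So \eqref{eq:jump} and the maximum principle give
\[
\eps\Theta^*-C\eps^3(F^*+b)\leq\phi\leq\eps\Theta+C\eps^3(F+b).
\]
At $t=1$ and for $|x|\leq2$, it follows that $|\phi-\eps\Theta|\leq C\eps^3$ and $|a|\leq C\eps^2$. By Theorem \ref{thm:simon}, each $x$-derivative of $\phi$ and $a$ is bounded there independently of $r$. Interpolating between $C^0$ and $C^7$ gives $\|\phi-\eps\Theta\|_{C^2}=o(\eps^2)$ and $\|a\|_{C^1}=o(\eps)$ on $[-1,1]$. Now scale back.
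\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
If $\chi(y)\notin\{0\}\times\T^m$, then $\uR_{g_0}(\chi(y))\geq\kappa$ by Theorem \ref{thm:stability}. This gives the required inequality at $y$, since $\rho(t)=o(\sqrt t)$.

Suppose instead that $\chi(y)\in\{0\}\times\T^m$, and let $\xi(t)$ be the first coordinate of $\chi_t(y)$. By \eqref{eq:drift}, $\xi=o(\sqrt t)$. So \eqref{eq:system} and Lemma \ref{lem:asymptotics} give
\[
\xi'=e^{-2a}(m\phi_x-a_x)=(m+o(1))\,p .
\]
By \eqref{eq:slow}, $(tp)'=(\frac12+o(1))p$, and therefore $\xi=(2m+o(1))\,tp$. By \eqref{eq:eta}, $\rho(t)\leq C\eps(\sqrt t)^2\sqrt t=o(tp)$. Hence $x=(2m+o(1))\,tp$ throughout $\chi_t(B_{\tilde g_t}(y,\rho(t)))$. On this set Lemma \ref{lem:asymptotics} gives $\phi_{xx}=-(m+o(1))p^2$, and \eqref{eq:warpedR} becomes
\[
R=\big(2m^2-m(m+1)+o(1)\big)p^2=\big(m(m-1)+o(1)\big)p^2 .
\]
Since $m\geq2$ and $p\to\infty$, this tends to $+\infty$.
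\end{proof}

\section{Non-removable singular sets of dimension $n-2$}\label{sec:singular}

In this section we prove Theorem \ref{thm:singular}. We take $\T^k=(\R/2\pi\Z)^k$ with its flat metric $\delta$. By Lemma \ref{lem:strict}, it is enough to construct metrics that have $R\geq0$ outside $S$ and $R>0$ somewhere.

Let $\Gamma_2=\log|x|$, and let $\Gamma_k=-|x|^{2-k}$ for $k\geq3$. There is a smooth superharmonic function $G_k$ on $\T^k\setminus\{0\}$ that equals $\Gamma_k$ near $0$ and has $\Delta G_k<0$ somewhere. To construct it, start with the multiple of the Green's function that is $\frac12\Gamma_k+O(1)$ near $0$; its Laplacian is a negative constant away from $0$. Use Lemma \ref{lem:patch} to pass to $\Gamma_k+C$ near the origin, where $C$ is large, and then subtract $C$.

A conformal factor built from $G_k$ gives a metric with $R\geq0$ on a torus with a hole in it. We fill the hole with a sequence of building blocks, each of which leaves new holes of the same kind.

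\subsection{A Cantor set}
The model near a hole is the negative mass Schwarzschild metric
\[
\mathsf S_{\mu,r}=\big(1-\mu(r/|x|)^{n-2}\big)^{4/(n-2)}\delta,\qquad|x|\geq r .
\]

\begin{lemma}\label{lem:block}
For every small $\mu>0$ there are finitely many disjoint balls $\overline B(p_i,2\rho_i)\subset B(0,1)$ with $\sum_i\rho_i^{n-2}<1$, and a smooth metric $g$ on $\R^n\setminus\bigcup_iB(p_i,\rho_i)$, such that
\begin{enumerate}
\item $R(g)\geq0$ and $|g-\delta|\leq C(n)\mu$;
\item $g=\mathsf S_{\mu,1}$ outside $B(0,1)$;
\item on $B(p_i,2\rho_i)\setminus B(p_i,\rho_i)$, the metric $g$ is the translate of $\mathsf S_{\mu,\rho_i}$ centered at $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_N$ be the points of $h\Z^n$ in $B(0,1/2)$, and let $U_h=N^{-1}\sum_i|x-p_i|^{2-n}$. Let $U(x)$ be the average of $|x-z|^{2-n}$ over $z\in B(0,1/2)$. By Newton's theorem, $U=|x|^{2-n}$ outside $B(0,1/2)$, and $2\leq U\leq C(n)$ inside. If $p(x)$ denotes a point $p_i$ nearest to $x$, then
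\begin{equation}\label{eq:riemann}
U_h(x)-N^{-1}|x-p(x)|^{2-n}\to U(x)\qquad\text{uniformly as }h\to0 .
\end{equation}
Indeed, the terms with $|x-p_i|\geq\varsigma$ form a Riemann sum, and the other remaining terms contribute $O(\varsigma^2)$. Below, $\mu$ is fixed and $h$ is small.

Consider the harmonic functions
\[
u_0=1-\mu|x|^{2-n},\qquad u_1=1+\tfrac76\mu^2-\mu(1+\mu)U_h .
\]
For $3/4\leq|x|\leq1$ we have $u_1-u_0=\mu^2(\frac76-|x|^{2-n})+o(1)$. This is positive at $|x|=1$ and negative at $|x|=3/4$. By Lemma \ref{lem:patch}, we may pass from $u_0$ outside this shell to $u_1$ inside it.

Near $p_i$ use the coordinate $y=(x-p_i)/\sigma$, where $\sigma=N^{-1/(n-2)}$. Since $\sigma=o(h)$, the balls $\{|y|\leq5\}$ are disjoint. Put
\[
\theta_i=1-\mu(1+\mu)U(p_i)+\big(\tfrac76+4^{2-n}\big)\mu^2,\qquad u_{2,i}=\theta_i-\mu(1+2\mu)|y|^{2-n}.
\]
Then $1-C\mu\leq\theta_i\leq1-2\mu$. By \eqref{eq:riemann}, for $3\leq|y|\leq5$,
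\[
u_{2,i}-u_1=\mu^2\big(4^{2-n}-|y|^{2-n}\big)+o(1).
\]
This is positive at $|y|=5$ and negative at $|y|=3$, so we may pass from $u_1$ to $u_{2,i}$. We obtain a smooth superharmonic function $u$ on the complement of the points $p_i$. It satisfies $|u-1|\leq C\mu$ outside the balls $\{|y|<1/2\}$.

Let $\Phi$ be a diffeomorphism with $|D\Phi-I|\leq C\mu$ that is the identity outside the balls $\{|y|\leq5\}$ and is $y\mapsto\theta_i^{-2/(n-2)}y$ on $\{|y|\leq3\}$. Put $g=\Phi^*(u^{4/(n-2)}\delta)$. For $3/4\leq|y|\leq5/2$ we have
\[
g=\big(1-\mu(1+2\mu)\theta_i|y|^{2-n}\big)^{4/(n-2)}\delta .
\]
This is the model in (3), with $\rho_i^{n-2}=(1+2\mu)\theta_i/N$. Here $\rho_i/\sigma=1+O(\mu)$, and
\[
\sum_i\rho_i^{n-2}\leq(1+2\mu)(1-2\mu)<1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}(a)]
Fix a small $\mu_0$, and let $\mu_k=(2/3)^{(n-2)k}\mu_0$, so that
\begin{equation}\label{eq:switch}
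\mathsf S_{\mu_k,r}=\mathsf S_{\mu_{k+1},3r/2}\qquad\text{for }|x|\geq3r/2 .
\end{equation}
For small $r$, start with the metric $(1+\mu_0r^{n-2}G_n)^{4/(n-2)}\delta$ on $\T^n\setminus B(0,r)$. It has $R\geq0$, with $R>0$ somewhere, and it equals $\mathsf S_{\mu_0,r}$ near the hole.

In stage $k\geq0$, fill every hole with a scaled copy of the block of Lemma \ref{lem:block} for $\mu_k$. Do the same in the new holes, and continue for $j_k\geq1$ generations. At the end of the stage, enlarge each hole by the factor $3/2$. By \eqref{eq:switch}, the holes are then ready for stage $k+1$.

Let $S$ be the compact set of points that lie in a hole of every generation. The construction gives a smooth metric $g$ with $R\geq0$ on $\T^n\setminus S$. In the holes filled during stage $k$ we have $|g-\delta|\leq C\mu_k$. So $g$ extends continuously to $\T^n$, with $g=\delta$ on $S$.

It remains to choose the $j_k$. The radii in the block for $\mu_k$ satisfy $\sum\rho_i^{s_k}\leq1$ for some $s_k<n-2$. During stage $k$, the sum of $\rad(B)^{s_k}$ over the current holes $B$ therefore does not increase, while the radii tend to $0$. Since $\varphi(r)=o(r^{s_k})$, we have $\sum_B\varphi(2\rad B)\leq2^{-k}$ at the end of the stage if $j_k$ is large. This gives $\mathcal H^\varphi(S)=0$.

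Let $C_k$ bound both the number of holes in the block for $\mu_k$ and the integral of $|\partial g|^2$ over the part of that block inside $B(0,1)$. Within each stage, the sum of $\rad(B)^{n-2}$ over the current holes decays geometrically. By taking each $j_k$ large in terms of the block for $\mu_{k+1}$, we can therefore also arrange that
\begin{equation}\label{eq:sum}
\sum_k\ \sum_{B\text{ filled in stage }k}C_k\rad(B)^{n-2}<\infty .
\end{equation}
For small $r$, cover $S$ by the maximal holes of radius at most $r$. Each of them is a child of a hole of radius greater than $r$. So their number, multiplied by $r^{n-2}$, is at most the sum of the terms of \eqref{eq:sum} for which $B$ has a child of radius at most $r$. This sum tends to $0$ with $r$. Hence $\vol\{d(\cdot,S)<r\}=o(r^2)$.

By scaling, \eqref{eq:sum} also gives $\partial g\in L^2(\T^n\setminus S)$. As $g$ is bounded and $\mathcal H^{n-1}(S)=0$, it follows that $g\in W^{1,2}(\T^n)$. Now apply Lemma \ref{lem:strict}. The new metric, which we still call $g$, lies in $C^0\cap W^{1,2}$ and has $R\geq1$ outside $S$.

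For such a metric, the distributional scalar curvature of \cite{LL} has the form
\[
\psi\mapsto\int X\cdot\partial\psi+F\psi,\qquad X\in L^2,\quad F\in L^1,
\]
and it equals $\int R\psi\,d\mu_g$ when $\psi$ is supported away from $S$. Let $\zeta_r$ be cutoff functions that vanish near $S$, equal $1$ where $d(\cdot,S)\geq r$, and satisfy $|\partial\zeta_r|\leq C/r$. The volume bound gives $\|\partial\zeta_r\|_{L^2}\to0$. Testing with $\zeta_r\psi$, where $\psi\geq0$, and letting $r\to0$ proves the distributional bound.
\end{proof}

\begin{remark}
Start instead from $\mathsf S_{\mu,1}$ on $\R^n$ and repeat a single block forever. The result is an $L^\infty$ metric with $|g-\delta|\leq C\mu$ and negative mass. It is smooth with $R\geq0$ outside a self-similar set of Hausdorff and Minkowski dimension less than $n-2$. Khuri, Wang and Wang \cite{KWW} showed that the critical codimension for the $L^\infty$ positive mass theorem lies in $[2,3-2/n]$. This example shows that it is strictly greater than $2$.
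\end{remark}

\subsection{A subtorus}
By taking a product with a flat torus, we may assume that $n=3$. Write points as $(x,z)\in\R^2\times\R/2\pi\Z$. The model near the hole is now the scalar flat metric
\[
\mathsf T_{\mu,r}=\big(1+\mu\log(|x|/r)\big)^4\delta .
\]
Twisting the axis into a helix lengthens it and dilutes its mass. The conformal factor then restores its length, at a smaller cost than was gained.

\begin{lemma}\label{lem:helix}
For every small $\theta>0$ there is $\mu(\theta)>0$ such that the following holds. For $0<\mu\leq\mu(\theta)$ and $0<r\leq1$, there are $0<r'\leq r/2$ and $0<\mu'\leq(1+\theta^2)^{-1/8}\mu$, and a smooth metric $g$ on $\{r'\leq|x|\leq r\}$, such that
\begin{enumerate}
\item $R(g)\geq0$ and $|g-\delta|\leq C\theta$, where $C$ is an absolute constant;
\item $g=\mathsf T_{\mu,r}$ near $|x|=r$, and $g=\mathsf T_{\mu',r'}$ near $|x|=r'$.
\end{enumerate}
\end{lemma}

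\begin{proof}
Let $\gamma(z)=(\theta\cos z,\theta\sin z,z)$ and $\ell=|\gamma'|=\sqrt{1+\theta^2}$. Let $\mathsf O(z)$ be the rotation through the smallest angle that takes $e_3$ to $\gamma'(z)/\ell$. Fix a cutoff function $\zeta(x)$ that equals $1$ for $|x|\leq1/2$ and is supported in $\{|x|<1\}$. Define
\[
\Phi(x,z)=(x,z)+\zeta(x)\big[\gamma(z)+\ell\,\mathsf O(z)(x,0)-(x,z)\big].
\]
The bracket is $2\pi$-periodic in $z$, and $|D\Phi-I|\leq C\theta$. So $\Phi$ is a diffeomorphism of $\R^3$, and $\hat\delta=\Phi^*\delta$ is a flat metric on $\R^2\times\R/2\pi\Z$. It satisfies $|\hat\delta-\delta|\leq C\theta$, it equals $\delta$ for $|x|\geq1$, and it equals $\ell^2\delta$ at the points of the axis. From now on constants may depend on $\theta$, but not on $\mu$ or $r$.

The potential of the helix,
\[
w_0(x,z)=\frac12\int_\R\Big(\frac1{\sqrt{1+s^2}}-\frac1{|\Phi(x,z)-\gamma(s)|}\Big)\,ds,
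\]
is periodic in $z$ and $\hat\delta$-harmonic for $x\neq0$. It is $\log|x|+O(1)$ as $|x|\to\infty$, and $\ell^{-1}\log|x|+O(1)$ as $x\to0$.

Put $b=\ell^{-3/4}$ and $w_1=b\log|x|-|x|^{1/2}$. If a metric $g$ satisfies $g-\ell^2\delta=O(|x|)$ and $\partial g=O(1)$, then for small $|x|$,
\begin{equation}\label{eq:slack}
\Delta_gw_1=-\tfrac14\ell^{-2}|x|^{-3/2}+O(|x|^{-1})\leq-\tfrac18|x|^{-3/2}.
\end{equation}
This applies in particular to $\hat\delta$. As a function of $\log|x|$, the function $\ell^{1/8}w_0$ has asymptotic slope $\ell^{1/8}>1$ at infinity and $\ell^{-7/8}<b$ at the axis. So Lemma \ref{lem:patch} lets us pass from it to $\log|x|+C_1$ for large $|x|$, and to $w_1+C_2$ for small $|x|$, if $C_1$ and $C_2$ are large. After subtracting $C_1$, we obtain a smooth $\hat\delta$-superharmonic function $w$ on $\{x\neq0\}$, and $R_1\geq1$, such that
\[
w=\log|x|\quad\text{for }|x|\geq R_1,\qquad w=w_1+\text{const}\quad\text{near the axis}.
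\]

Now let $\mu$ be small. We straighten the metric near the axis by setting
\[
\hat\delta_\mu=\zeta(x/\mu^3)\,\ell^2\delta+\big(1-\zeta(x/\mu^3)\big)\hat\delta .
\]
This metric is flat outside the shell $\mu^3/2\leq|x|\leq\mu^3$. On that shell $|R(\hat\delta_\mu)|\leq C\mu^{-3}$, and \eqref{eq:slack} gives $\Delta_{\hat\delta_\mu}w\leq-\frac18\mu^{-9/2}$.

For $|x|\leq\mu^3/2$ we have $\hat\delta_\mu=\ell^2\delta$, and $w$ is a concave function of $\log|x|$ with slope in $[b/2,b]$. By cutting off its second derivative, we modify $w$ there so that it stays concave and is affine in $\log|x|$ for $|x|\leq\mu^3/4$, with slope $b'\in[b/2,b]$.

Choose an integer $N$ with $R_1<Nr\leq R_1+1$, and put
\[
u=1+\mu\big(w-\log(Nr)\big).
\]
For $\mu^3/4\leq|x|\leq Nr$ we have $|u-1|\leq C\mu|\log\mu|$. So if $\mu(\theta)$ is small, there is $r_*<\mu^3/4$ such that $u=\ell^{-1/2}$ at $|x|=r_*$, and $\ell^{-1/2}\leq u\leq\ell^{1/2}$ for $r_*\leq|x|\leq Nr$. On this region consider the metric $u^4\hat\delta_\mu$.

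It satisfies the $C^0$ bound in (1). By \eqref{eq:conformal} it has $R\geq0$; on the shell this holds because $\mu\cdot\mu^{-9/2}$ dominates $\mu^{-3}$. Near $|x|=Nr$ it equals $\mathsf T_{\mu,Nr}$. Near $|x|=r_*$ it equals
\[
(\ell^{1/2}u)^4\delta=\mathsf T_{\mu',r_*},\qquad\text{where}\quad\mu'=\ell^{1/2}b'\mu\leq\ell^{-1/4}\mu .
\]
Finally, shrink the construction by the factor $1/N$ and put $r'=r_*/N$. The resulting metric is $2\pi/N$-periodic in $z$, and hence $2\pi$-periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}(b)]
Fix a small $\theta_0$ and let $\theta_k=2^{-k}\theta_0$. Fix a small $r$, and then a small $\mu\leq\mu(\theta_0)$. The metric
\[
\big(1+\mu(G_2-\log r)\big)^4\delta\qquad\text{on }\big(\T^2\setminus B(0,r)\big)\times\T^1
\]
has $R\geq0$, with $R>0$ somewhere, and it equals $\mathsf T_{\mu,r}$ near the boundary. Extend it inwards by applying Lemma \ref{lem:helix} repeatedly. Use the value $\theta_k$ at least once, and until the parameter $\mu$ has fallen below $\mu(\theta_{k+1})$; this takes finitely many steps. Then switch to $\theta_{k+1}$.

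The radii tend to $0$, so we obtain a smooth metric with $R\geq0$ on the complement of $\{0\}\times\T^1$. Since $\theta_k\to0$, it converges uniformly to $\delta$ as $x\to0$. It therefore extends continuously to $\T^3$. Take the product with $\T^{n-3}$ and apply Lemma \ref{lem:strict}.
\end{proof}

\end{document}
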